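\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\renewcommand{\P}{\operatorname{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\amix}{\alpha_{\mathrm{mix}}}
\newcommand{\td}{\stackrel{d}{\to}}
\newcommand{\tp}{\stackrel{P}{\to}}

\title{All block maxima estimation for time series\\ and for the full range of the extreme value index}
\author{Claude}
\date{Autonomous unpublished manuscript}

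\begin{document}
\maketitle

\begin{abstract}
The All Block Maxima (ABM) method fits an extreme value distribution to the maxima of all subsets of size $m$ of a sample of size $n$. Asymptotic normality is known for the Fr\'echet likelihood, i.i.d.\ data, a positive extreme value index $\gamma$ and a restricted range of block sizes. We prove it for weakly dependent stationary time series and every $\gamma>-1$, which is the whole range of the maximum likelihood method. A two-step version covers $\gamma\le-1$. The Fr\'echet fit, centered at the best fitting parameter, is asymptotically normal whenever $m\to\infty$ and $n/m\to\infty$, without any second order condition. For the three-parameter fit we use the usual second order condition and discard block maxima of total weight at most $m/n$. Some discarding is necessary: we find the limit law of the estimator that keeps every block, and show that it can be non-normal and that the estimator can be inconsistent.
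\end{abstract}

\noindent\textit{MSC2020:} Primary 62G32; secondary 62G30, 62M10.\\
\textit{Keywords:} block maxima method, maximum likelihood estimation, non-regular estimation, serial dependence, weighted tail empirical process.

\section{Introduction}

Let $X_1,\dots,X_n$ be observations from a stationary sequence whose marginal distribution function $F$ is attracted to a Generalized Extreme Value (GEV) law. That is, for suitable $a_m>0$ and $b_m$,
\begin{equation}\label{DoA}
\lim_{m\to\infty}F^m(a_mx+b_m)=G_\gamma(x)=\exp\{-(1+\gamma x)^{-1/\gamma}\},\qquad 1+\gamma x>0 .
\end{equation}
Our aim is to estimate the extreme value index $\gamma\in\R$ together with $a_m$ and $b_m$.

The Block Maxima (BM) approach applies Maximum Likelihood (ML) to the maxima of $k=n/m$ disjoint blocks. For i.i.d.\ data, the three-parameter fit is consistent when $\gamma>-1$ \citep{D15} and asymptotically normal when $\gamma>-1/2$ \citep{DF19}. For heavy-tailed time series, \citet{BS18a,BS18b} treat the two-parameter Fr\'echet fit with disjoint and with sliding blocks. The non-regular range $-1<\gamma\le-1/2$ is studied by \citet{S85} for exact parametric models and by \citet{Z10} for threshold exceedances.

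The All Block Maxima (ABM) approach, which goes back to \citet[Chapter 5]{S01}, uses all $\binom nm$ subsets of the sample as blocks. \citet{OZ20} prove that the resulting Fr\'echet ML estimator of $\gamma$ is asymptotically normal with variance $0.393\gamma^2/k$, which is below that of disjoint and sliding blocks. They assume i.i.d.\ data, $\gamma>0$ and a second order condition with $\rho<0$. Their $k$ must grow like a power of $n$, more slowly than $n^{2/3}$ and slowly enough to remove the bias. They leave $\gamma\le0$ and serial dependence open, and \citet{BZ23} remark that the method does not transfer easily to time series. Related U-statistics, which do not involve a likelihood, are analyzed for i.i.d.\ data by \citet{W14} and \citet{OSZ23}.

We settle both open cases. All our results hold under one weak dependence condition, which does not involve $k$.
\begin{itemize}
\item Theorem~\ref{thm:F} concerns the estimator of \citet{OZ20}. It gives a normal limit under \eqref{DoA} alone, for all $k,m\to\infty$, and it identifies the bias under a second order condition with $\rho\le0$.
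\item Theorem~\ref{thm:GEV} concerns the three-parameter ABM likelihood, restricted to the highest $\lceil k\log k\rceil$ order statistics. For every $\gamma>-1$, the maximizer is unique and asymptotically normal. The range is optimal for ML, and a two-step estimator covers $\gamma\le-1$.
\item Theorem~\ref{thm:cut} describes what happens if more order statistics, or all of them, are kept. For $\gamma\ge0$ the limit is a normal vector projected on a half-space, or $\sqrt k$-consistency is lost. Hence the unrestricted GEV fit to all block maxima does not obey the central limit theorem that one would expect.
\end{itemize}
To our knowledge, even for disjoint blocks, a limit law for the three-parameter ML estimator under \eqref{DoA} was available only for i.i.d.\ data with $\gamma>-1/2$.

The proofs rest on two tools. Proposition~\ref{prop:G} linearizes the weighted tail empirical process with an error that does not depend on $m$. Lemma~\ref{lem:semi} shows that, in suitable coordinates, the Hessian of the GEV log-density is bounded from above on the entire support. It follows that every consistent solution of the likelihood equations is the unique global maximizer. For i.i.d.\ samples from an exact GEV law with $\gamma>-1/2$, uniqueness and global optimality are due to \citet{ZS22}.

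\section{The All Block Maxima Method: $\gamma\in\R$}

\subsection{Weighted Maximum Likelihood}

Let $X_{1:n}\le\dots\le X_{n:n}$ be the order statistics, let $m$ be an integer and put $k=n/m$. The fraction of subsets of size $m$ whose maximum is $X_{n-i+1:n}$ equals
\[
p_i=\binom{n-i}{m-1}\Big/\binom nm,\qquad 1\le i\le n,
\]
which is zero for $i>n-m+1$. Fix $c>0$. The Fr\'echet ABM estimator $(\hat\gamma_F,\hat\sigma_F)$ of \citet{OZ20} maximizes, over $(\xi,\sigma)\in(0,\infty)^2$,
\begin{equation}\label{LF}
\sum_{i=1}^np_i\,l_{\xi,\sigma}(X_{n-i+1:n}\vee c),\qquad
l_{\xi,\sigma}(x)=-\log(\xi\sigma)-(x/\sigma)^{-1/\xi}-(1+1/\xi)\log(x/\sigma).
\end{equation}

For $\theta=(\xi,\mu,\sigma)$ put $t_\theta(x)=\{1+\xi(x-\mu)/\sigma\}^{-1/\xi}$. Here and below, formulas are extended by continuity when a parameter is zero. The GEV log-density is
\[
\ell_\theta(x)=-\log\sigma+(1+\xi)\log t_\theta(x)-t_\theta(x)\quad\text{if }1+\xi(x-\mu)/\sigma>0,
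\]
and $-\infty$ otherwise. Given a cut-off $r\le n-m+1$, the GEV ABM estimator $\hat\theta=(\hat\gamma,\hat\mu,\hat\sigma)$ maximizes
\begin{equation}\label{LG}
L_n(\theta)=\sum_{i=1}^rp_i\,\ell_\theta(X_{n-i+1:n})\qquad\text{over }\Theta=(-1,\bar\gamma]\times\R\times(0,\infty).
\end{equation}
The constant $\bar\gamma>\gamma$ is arbitrary. Some upper bound is needed because $L_n$ is unbounded for large $\xi$. The choice $r=n-m+1$ keeps every block. The choice $r=\lceil k\log k\rceil$ discards blocks of total weight at most $1/k$; see \eqref{weights}.

\subsection{Transformation to the exponential scale}

We assume that $X_i=F^\leftarrow(1-U_i)$ for a stationary sequence $(U_i)_{i\in\mathbb Z}$ of standard uniform variables. This is no restriction if $F$ is continuous or the data are i.i.d. Put $V(t)=F^\leftarrow(e^{-1/t})$, and let $T_1\le\dots\le T_n$ be the ordered values of $-m\log(1-U_i)$, $1\le i\le n$. Then $X_{n-i+1:n}=V(m/T_i)$.

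Let $N(t)=\#\{i:T_i<t\}$. Counting the subsets that avoid these $N(t)$ observations gives
\begin{equation}\label{count}
\sum_{i=1}^np_i\I\{T_i\ge t\}=\binom{n-N(t)}m\Big/\binom nm .
\end{equation}
The right side is close to $(1-N(t)/n)^m$, and $(1-\E N(t)/n)^m=e^{-t}$ exactly. Thus the weighted $T_i$ behave like a standard exponential variable, whatever the extremal index. Throughout, $T$ denotes such a variable, and $q(t)=(t^{-\gamma}-1)/\gamma$, so that $q(T)$ has law $G_\gamma$.

\section{Asymptotic theory}

\subsection{Conditions}

We always assume that $k\to\infty$ and $m\to\infty$ as $n\to\infty$. Let $\amix(j)$ be the strong mixing coefficients of $(U_i)$.

\begin{condition}\label{c:dep}
We have $\amix(j)=o(j^{-2})$. For all $j\ge1$ and $s,t>0$, the limit $\Lambda_j(s,t)=\lim_{u\downarrow0}u^{-1}\P(U_0\le us,U_j\le ut)$ exists. There are constants $\kappa_j$ with $\sum_j\kappa_j<\infty$ such that
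\[
|\P(U_0\le u,U_j\le v)-uv|\le\kappa_j\sqrt{uv},\qquad 0<u,v<1 .
\]
\end{condition}

This condition is in the spirit of \citet{D03}. It holds for i.i.d.\ data, and Section~\ref{sec:ts} verifies it for AR(1) and GARCH(1,1) models. Put
\[
R(s,t)=s\wedge t+\sum_{j\ge1}\{\Lambda_j(s,t)+\Lambda_j(t,s)\},\qquad
\Sigma(f)=\int_0^\infty\!\!\int_0^\infty f'(s)f'(t)^\top e^{-s-t}R(s,t)\,ds\,dt ,
\]
where $f$ is vector valued. For the three-parameter fit we use the second order condition of \citet{DF19}.

\begin{condition}\label{c:so}
There are $\rho\le0$, a positive function $a$ and a function $A\to0$ of constant sign such that, for $x>0$,
\[
\lim_{t\to\infty}\frac1{A(t)}\left(\frac{V(tx)-V(t)}{a(t)}-\frac{x^\gamma-1}\gamma\right)=H(x):=\int_1^xs^{\gamma-1}\frac{s^\rho-1}\rho\,ds .
\]
Moreover, $\sqrt kA(m)\to\lambda\in\R$. We put $a_m=a(m)$ and $b_m=V(m)$.
\end{condition}

Since $|A|$ is regularly varying, this implies $\log k=O(\log m)$. The last condition is needed only for large cut-offs.

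\begin{condition}\label{c:r}
We have $k\log k\le r\le n-m+1$. The variable $x_r=(X_{n-r+1:n}-b_m)/a_m$ satisfies $x_r=o_p(m)$ if $\gamma=0$, and $\log(1+|x_r|)=o_p(m)$ if $\gamma<0$.
\end{condition}

\begin{remark}
For $\gamma\le0$ we have $(1+|b_m|)/a_m=O(m^{|\gamma|+1/2})$. Hence the requirement on $x_r$ holds if $\limsup r/n<1$ or if $F$ has a finite left endpoint. For $\gamma<0$ it also holds if the negative part of $X_1$ has a finite moment of some positive order.
\end{remark}

\subsection{Main theorems}

Let $\tau$ be the Euler--Mascheroni constant, and define $\phi=(\phi_1,\phi_2)^\top$ and $B_0$ by
\[
\phi_1(t)=\frac6{\pi^2}\{(1-t)(1-\tau-\log t)-1\},\quad \phi_2(t)=(1-\tau)\phi_1(t)+1-t,\quad
B_0=-\E\Big[T\phi'(T)\frac{T^{-\rho}-1}\rho\Big].
\]
We write ``whp'' for ``with probability tending to one''.

\begin{theorem}\label{thm:F}
Assume Condition~\ref{c:dep} and \eqref{DoA} with $\gamma>0$. Then \eqref{LF} has a unique maximizer whp.
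\begin{enumerate}
\item[(i)] For large $m$, the function $\int l_{\xi,\sigma}(x\vee c)\,dF^m(x)$ has a unique maximizer $(\gamma_m^*,\sigma_m^*)$. It satisfies $\gamma_m^*\to\gamma$ and $\sigma_m^*/V(m)\to1$, and
\[
\sqrt k\,(\hat\gamma_F-\gamma_m^*,\ \hat\sigma_F/\sigma_m^*-1)^\top\td\N(0,\gamma^2\Sigma(\phi)).
\]
\item[(ii)] Suppose that $\{V(tx)/V(t)-x^\gamma\}/A_0(t)\to x^\gamma(x^\rho-1)/\rho$ for all $x>0$, with $\rho\le0$ and $A_0\to0$ of constant sign, and that $\sqrt kA_0(m)\to\lambda\in\R$. Then
\[
\sqrt k\,(\hat\gamma_F-\gamma,\ \hat\sigma_F/V(m)-1)^\top\td\N(\lambda B_0,\gamma^2\Sigma(\phi)).
\]
\end{enumerate}
\end{theorem}

For i.i.d.\ data, $\Sigma(\phi)_{11}=3/\pi^2+18\log^22/\pi^4\approx0.393$; see the Appendix. Part (i) contains the theorem of \citet{OZ20}. Indeed, with $\rho'=\max(\rho,-1)$, their conditions give $V(t)=Ct^\gamma\{1+O(t^{\rho'+\epsilon})\}$ and $\sqrt k\,m^{\rho'+\epsilon}\to0$ for small $\epsilon>0$. The bound used to prove (ii) then shows that $\gamma_m^*-\gamma$ and $\sigma_m^*/F^\leftarrow(1-1/m)-1$ are $o(k^{-1/2})$.

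Next, put $\theta_0=(\gamma,0,1)$ and
\[
Z_n=\sqrt k\,\Big(\hat\gamma-\gamma,\ \frac{\hat\mu-b_m}{a_m},\ \frac{\hat\sigma}{a_m}-1\Big)^\top .
\]
For $\gamma>-1/2$, let $I$ be the GEV Fisher information at $\theta_0$, let $\psi(t)=\dot\ell_{\theta_0}(q(t))$ be the score, and put $B=-\E[T^{1+\gamma}\psi'(T)H(1/T)]$.

\begin{theorem}\label{thm:GEV}
Assume Conditions~\ref{c:dep} and~\ref{c:so}, and let $r=\lceil k\log k\rceil$. If $\gamma>-1$, then $L_n$ has a unique maximizer on $\Theta$ whp.
\begin{enumerate}
\item[(i)] If $\gamma>-1/2$, then $Z_n\td Z\sim\N(\lambda I^{-1}B,\ I^{-1}\Sigma(\psi)I^{-1})$.
\item[(ii)] If $-1<\gamma\le-1/2$, then
\[
Z_n\td\Big(S_1,\ \frac{S_2}\gamma,\ \frac{S_1}\gamma+S_2-\frac\lambda{\gamma+\rho}\Big)^\top,\qquad
(S_1,S_2)^\top\sim\N\Big(\frac{\lambda\gamma}{\gamma+\rho}B_0,\ \gamma^2\Sigma(\phi)\Big).
\]
\item[(iii)] For every $\gamma<-1/2$, the limit in (ii) holds for the maximizer of $L_n$ among all $\theta$ with $\xi<0$ and right endpoint $\mu-\sigma/\xi=2X_{n:n}-X_{n-\lceil\log k\rceil:n}$.
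\end{enumerate}
\end{theorem}

The bias in (i) is the one that \citet{DF19} obtain for disjoint blocks. For i.i.d.\ data, the covariance matrix in (i) is strictly smaller than their $I^{-1}$; see the Appendix. At $\gamma=0$, the asymptotic variance of $\hat\gamma$ drops from $0.477$ to $0.336$. Under serial dependence, $a_m$ and $b_m$ still refer to $F^m$, and not to the law of the maximum of $m$ consecutive observations.

\begin{remark}
The range $\gamma>-1$ cannot be enlarged. For $\xi\le-1$ we have $\partial_\mu\ell_\theta=\sigma^{-1}t_\theta^\xi(1+\xi-t_\theta)<0$, so every solution of the likelihood equations has $\hat\gamma>-1$. This excludes consistency for $\gamma<-1$ and a nondegenerate normal limit for $\gamma=-1$. Part (iii) follows the idea of \citet{S85} and \citet{F95} of estimating the endpoint first. The estimator of \citet{P75} based on $X_{n-\lceil jk\rceil:n}$, $j=1,2,4$, is consistent by Lemma~\ref{lem:W}(b). Using (iii) when it is below $-3/4$, and \eqref{LG} otherwise, gives a single estimator that is asymptotically normal for every real $\gamma<\bar\gamma$.
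\end{remark}

The effect of a larger cut-off is governed by
\[
D_n=\sqrt k\,\Big(\frac{a_m}{b_m-X_{n-r+1:n}}-\gamma\Big)\qquad\text{and}\qquad\e=(1,\gamma^2,-\gamma)^\top .
\]

\begin{theorem}\label{thm:cut}
Assume Conditions~\ref{c:dep}, \ref{c:so} and~\ref{c:r}.
\begin{enumerate}
\item[(i)] If $-1<\gamma<0$, then the uniqueness statement and parts (i) and (ii) of Theorem~\ref{thm:GEV} remain true.
\item[(ii)] If $\gamma\ge0$ and $D_n\tp d\in(-\infty,\infty]$, then $L_n$ has a unique maximizer on $\Theta$ whp. With $Z$ as in Theorem~\ref{thm:GEV}(i),
\[
Z_n\td Z-(\e^\top Z-d)_+\,\frac{I^{-1}\e}{\e^\top I^{-1}\e}.
\]
\item[(iii)] If $D_n\tp-\infty$, then $|Z_n|\tp\infty$ for every estimator $\hat\theta$ with $L_n(\hat\theta)>-\infty$.
\end{enumerate}
\end{theorem}

Limits as in (ii) are familiar from parameters on a boundary \citep{C54,SL87}. Here the boundary is created by the lowest block maximum, which has negligible weight but must lie in the fitted support.

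The stochastic input to all three theorems is the following result on
\[
\G_n(t)=\sqrt k\Big(\sum_{i=1}^np_i\I\{T_i<t\}-(1-e^{-t})\Big)\qquad\text{and}\qquad W_n(t)=\frac{N(t)-\E N(t)}{\sqrt k}.
\]
We write $\bar t=t\wedge m$.

\begin{proposition}\label{prop:G}
Under Condition~\ref{c:dep}, there are a constant $C$ and events $\Omega_n$ with $\P(\Omega_n)\to1$ such that, for large $n$ and all $t\in(0,\infty]$,
\begin{equation}\label{lin}
\E\big[|\G_n(t)-e^{-t(1-1/m)}W_n(t)|\,\I_{\Omega_n}\big]\le Ck^{-1/2}\,\bar t\,e^{-\bar t/16}.
\end{equation}
Moreover, if $\int_0^\infty|\varphi(t)|\sqrt t\,dt<\infty$, then $\int_0^\infty\varphi W_n\,dt\td\N\big(0,\iint\varphi(s)\varphi(t)R(s,t)\,ds\,dt\big)$.
\end{proposition}

Section~\ref{sec:proofs} contains the proofs.

\section{Examples}

\subsection{I.I.D.\ observations: keeping every block}

Let $r=n-m+1$, so that the lowest observation used is $X_{m:n}$. For i.i.d.\ data, $Z$ is nondegenerate. If $d$ is finite, the limit in Theorem~\ref{thm:cut}(ii) is not normal, because its inner product with $\e$ is $\min(\e^\top Z,d)$.

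This occurs for \emph{every} $F$ that satisfies the second order relation with $\gamma>0$. If $m=\lfloor n/K\rfloor$ for fixed $K\ge2$, then $X_{m:n}=O_p(1)$ and $a_m\sim\gamma b_m\to\infty$, so $D_n\tp0$. A diagonal argument gives a sequence $k\to\infty$ with $\lambda=0$ and $d=0$.

For the Cauchy distribution no choice of $k$ helps. Here $\gamma=1$ and
\[
V(t)=\cot\{\pi(1-e^{-1/t})\}=\frac{t+1/2}\pi+\frac{c_1}t+O(t^{-2}),\qquad c_1=\frac1{12\pi}-\frac\pi3 .
\]
With $a(t)=t/\pi-c_1/t$, Condition~\ref{c:so} holds with $\rho=-2$ and $\lambda=0$ whenever $k=o(n^{4/5})$. Since $X_{m:n}=-(k/\pi)\{1+o_p(1)\}$,
\[
D_n=-\frac{k^{3/2}}{m+k}\{1+o_p(1)\}.
\]
The limit is therefore non-normal if $k=O(n^{2/5})$, along any subsequence on which $k/n^{2/5}$ converges. If $k/n^{2/5}\to\infty$, then $\sqrt k$-consistency fails. If $\liminf k/\sqrt n>0$, then $D_n/\sqrt k$ stays below a negative constant, and \eqref{support} shows that the estimator of $(\gamma,b_m,a_m)$ is inconsistent. With $r=\lceil k\log k\rceil$, by contrast, it is asymptotically normal for all $k=o(n^{4/5})$.

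\subsection{Serially dependent observations}\label{sec:ts}

Suppose that $\amix(j)$ decays geometrically, that the $\Lambda_j$ exist, and that for some $\varrho<1$,
\begin{equation}\label{diag}
\P(U_0\le u,U_j\le u)\le C(u^2+\varrho^ju).
\end{equation}
Then Condition~\ref{c:dep} holds, because for $u\le v$ the covariance in it is at most
\[
\min\{u,\ \amix(j),\ C(v^2+\varrho^jv)\}\le C\{\amix(j)^{1/4}+\varrho^{j/2}\}\sqrt{uv}
\]
in absolute value.

Consider the AR(1) and GARCH(1,1) models with Student innovations simulated by \citet{OZ20}. Both are symmetric, geometrically mixing and jointly regularly varying \citep{AP86,DR85,BDM02}. Iterating the recursion gives $X_j^2\le\Pi_jY+Y_j$, with $Y=X_0^2$ for AR(1) and $Y$ the conditional variance of $X_1$ for GARCH(1,1). Here $(\Pi_j,Y_j)$ is independent of $(X_0,Y)$ and $\E\Pi_j^\nu\le C\varrho^j$ for a small $\nu>0$. The tails of $Y$ and $Y_j$ are at most a fixed multiple of the tail of $X_0^2$. With $u=\P(X_0>x)$ and $x$ large, Markov's inequality and Karamata's theorem give
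\[
\P(X_0>x,X_j>x)\le u\P(Y_j>x^2/2)+2^\nu\E\Pi_j^\nu\,\E[(Y/x^2)^\nu\I\{X_0>x\}]\le C(u^2+\varrho^ju).
\]
This is \eqref{diag}, so Theorem~\ref{thm:F}(i) applies to both models for all $k,m\to\infty$.

\section{Proofs}\label{sec:proofs}

Constants $C$ may change from line to line, also in exponents. We write $Pf=\int f\,dP$, and take $m\ge4$ and $k\ge2$. The product formulas for binomial coefficients give
\begin{equation}\label{weights}
p_i\le k^{-1}e^{-3(i-1)/(4k)},\qquad \sum_{i>j}p_i\le(1-j/n)^m\le e^{-j/k}.
\end{equation}

\subsection{Preliminaries}

\begin{lemma}\label{lem:W}
Assume Condition~\ref{c:dep}.
\begin{enumerate}
\item[(a)] $\E W_n(t)^2\le C\bar t$. For $s\le t$, $|\E W_n(s)W_n(t)|\le\sqrt{st}\,\omega(s/t)$, where $\omega$ is bounded and nondecreasing with $\omega(0+)=0$. If $t_n\to t\in(0,\infty)$, then $\E\{W_n(t_n)-W_n(t)\}^2\to0$.
\item[(b)] If $1\le j=o(n)$, then $kT_j/j$ and its reciprocal are $O_p(1)$. For fixed $t>0$, $T_{\lceil tk\rceil}\tp t$.
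\item[(c)] The event $\Omega_n=\{N(t)\ge kt/8\text{ for all }1\le t\le m\}$ has probability tending to one. On it, $\bar T_i\le8\max(1,i/k)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa_0=1$ and $u_t=1-e^{-t/m}\le\bar t/m$. Then
\[
\E W_n(s)W_n(t)=m\sum_{|j|<n}(1-|j|/n)\Cov(\I\{U_0<u_s\},\I\{U_j<u_t\}).
\]
For $s\le t$, each covariance is at most $\min(\kappa_{|j|}\sqrt{u_su_t},u_s)$ in absolute value. This gives the first two claims, with $\omega(x)=\sum_{j\in\mathbb Z}\min(\kappa_{|j|},\sqrt x)$. In the same way, the second moment of the increment is at most $\sum_j\min\{|t_n-t|,4\kappa_{|j|}(t_n\vee t)\}$, which tends to zero.

For $t\le m$ we have $kt/2\le\E N(t)\le kt$, and $N(t)$ has variance at most $Ckt$. Also $\E N(t)/k\to t$ for fixed $t$. Since $T_j<t$ if and only if $N(t)\ge j$, part (b) follows from the inequalities of Markov and Chebyshev. Finally, by monotonicity, $\P(\Omega_n^c)\le\sum_{1\le2^j\le m}\P(N(2^j)<k2^j/4)\le C/k$. On $\Omega_n$, taking $t=8\max(1,i/k)$ gives the bound on $\bar T_i$.
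\end{proof}

We use two inequalities of \citet{D98}; see \citet[Theorems B.2.18 and 2.3.6]{HF06}. If $\{f(tx)-f(t)\}/a(t)\to(x^\gamma-1)/\gamma$, then for each $\epsilon>0$ there is a $t_0$ such that
\begin{equation}\label{drees1}
|f(tx)-f(t)|/a(t)\le C\{1+x^\gamma\max(x^\epsilon,x^{-\epsilon})\},\qquad t,\,tx\ge t_0 .
\end{equation}
Under Condition~\ref{c:so} there are functions $\tilde a,\tilde A$ such that, for each $\epsilon>0$ and all $t,tx\ge t_0(\epsilon)$,
\begin{equation}\label{drees2}
\left|\frac1{\tilde A(t)}\left(\frac{V(tx)-V(t)}{\tilde a(t)}-\frac{x^\gamma-1}\gamma\right)-\Psi(x)\right|\le\epsilon x^{\gamma+\rho}\max(x^\epsilon,x^{-\epsilon}).
\end{equation}
Here $\Psi(x)$ equals $(x^{\gamma+\rho}-1)/(\gamma+\rho)$ if $\rho<0$, $\gamma^{-1}x^\gamma\log x$ if $\rho=0\ne\gamma$, and $\frac12\log^2x$ if $\rho=\gamma=0$.

\begin{lemma}\label{lem:so}
Under Condition~\ref{c:so}, the following holds for some $\epsilon_0\in(0,1)$, large $m$ and $0<t\le\epsilon_0m$.
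\begin{enumerate}
\item[(a)] Fix $\nu>\max(-\gamma,0)$. Then $\{V(m/t)-b_m\}/a_m=q(t)+A(m)t^{-\gamma}\eta_m(t)$, where $|\eta_m(t)|\le C(t^{-\nu}+t^C)$ and $\eta_m(t)\to t^\gamma H(1/t)$ locally uniformly.
\item[(b)] Let $\gamma<0$, fix $\nu>0$, and put $x^*=V(\infty)$ and $\varsigma_m=x^*-b_m$. Then
\[
\frac{|\gamma|\varsigma_m}{a_m}=1-\frac{A(m)\{1+o(1)\}}{\gamma+\rho},\qquad \frac{x^*-V(m/t)}{\varsigma_m}=t^{|\gamma|}\{1+A(m)\tilde\eta_m(t)\},
\]
where $|\tilde\eta_m(t)|\le C(t^{-\nu}+t^C)$ and $\tilde\eta_m(t)\to\tilde\eta(t)=\frac\gamma{\gamma+\rho}\frac{t^{-\rho}-1}\rho$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing \eqref{drees2} with Condition~\ref{c:so} at two values of $x$ shows that $\tilde A$ and $\tilde a/a-1$ are $O(A)$. Now (a) follows by taking $x=1/t$ in \eqref{drees2}. If $\gamma<0$, we may let $x\to\infty$ in \eqref{drees2}. Hence Condition~\ref{c:so} also holds at $x=\infty$, with $H(\infty)=1/\{\gamma(\gamma+\rho)\}$, which is the first claim in (b). Subtract \eqref{drees2} from its version at $x=\infty$, and divide by the result at $x=1$. This gives the bound on $\tilde\eta_m$. The limit follows from
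\[
H(\infty)-H(x)=-\frac{x^\gamma}\gamma\Big(\frac{\gamma x^\rho}{\rho(\gamma+\rho)}-\frac1\rho\Big).\qedhere
\]
\end{proof}

A GEV fit with known endpoint is a Gumbel fit to logarithms. For $\zeta\in(0,\infty)\times\R$, let
\[
g_\zeta(y)=\log\zeta_1+\zeta_2-\zeta_1y-e^{\zeta_2-\zeta_1y},\qquad\zeta_0=(1,0).
\]
The Fisher information at $\zeta_0$ is $I_0=\left(\begin{smallmatrix}\pi^2/6+(1-\tau)^2&1-\tau\\1-\tau&1\end{smallmatrix}\right)$, and direct calculation gives
\begin{equation}\label{phi}
I_0^{-1}\dot g_{\zeta_0}(-\log t)=(-\phi_1(t),\phi_2(t))^\top,\qquad
|\partial_y\dot g_\zeta(y)|\le C(1+e^{-3y})\quad\text{for $\zeta$ near }\zeta_0 .
\end{equation}

\begin{lemma}\label{lem:gum}
Let the random probability measures $P_n$ converge weakly in probability to $G_0$, with $P_n(|y|+e^{-3y})=O_p(1)$. If $\zeta_n\to\zeta_0$ and $P_n\dot g_{\zeta_n}=o_p(1)$, then whp $P_ng_\zeta$ has a unique maximizer $\hat\zeta_n$, and $\hat\zeta_n-\zeta_n=\{I_0^{-1}+o_p(1)\}P_n\dot g_{\zeta_n}$.
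\end{lemma}

\begin{proof}
The function $g_\zeta(y)$ is strictly concave in $\zeta$. Near $\zeta_0$ its Hessian is bounded by $C(1+e^{-5y/2})$, which is uniformly integrable. So $P_n\ddot g_\zeta$ converges, uniformly near $\zeta_0$, to a continuous function that equals $-I_0$ at $\zeta_0$. The claim follows from concavity and Taylor's formula.
\end{proof}

For the GEV likelihood we use the coordinates
\[
\vartheta=(\xi,s,\beta),\qquad s=\sigma-\xi\mu,\qquad\beta=\log t_\theta(0),
\]
known from the link between Poisson and Generalized Pareto models \citep[Chapter 7]{C01}. They are smooth near $\theta_0$, which corresponds to $\vartheta_0=(\gamma,1,0)$. The support condition $s+\xi x>0$ is linear in $\vartheta$, and
\[
\ell_\vartheta(x)=\log t-t-\log(s+\xi x),\qquad t=e^{\beta-y},\qquad y=y_\vartheta(x)=\int_0^x\frac{dx'}{s+\xi x'}.
\]
Let $D$ denote differentiation with respect to $\vartheta$ in a direction $v=(v_1,v_2,v_3)$. Regard $(v_2+v_1x)/(s+\xi x)$ as a function $w$ of $y$. Then
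\[
w'=v_1-\xi w,\qquad w(0)=v_2/s,\qquad Dy=-\int_0^yw,\qquad D^2y=2\int_0^yw^2 .
\]
Consequently,
\begin{align}
D\ell&=(1-t)\Big(v_3+\int_0^yw\Big)-w(y),\label{D1}\\
-D^2\ell&=t\Big(v_3+\int_0^yw\Big)^2+2(1-t)\int_0^yw^2-w(y)^2.\label{D2}
\end{align}

\begin{lemma}\label{lem:semi}
Let $\vartheta$ range over a compact subset of $\{\xi>-1,\ s>0\}$ and let $|v|=1$. Then $-D^2\ell_\vartheta(x)\ge-C$ for all $x$ with $s+\xi x>0$. Moreover, for $\gamma>-1$ we have $\E[-D^2\ell_{\vartheta_0}(q(T))]\in(0,\infty]$.
\end{lemma}

\begin{proof}
Substituting $w(y)^2=w(0)^2+2\int_0^y(v_1w-\xi w^2)$ in \eqref{D2} gives
\[
-D^2\ell\ge2\int_0^y\{bw(z)^2-v_1w(z)\}\,dz-w(0)^2,\qquad b=1+\xi-t,
\]
where $b$ does not depend on $z$. For bounded $y$ the claim follows by continuity.

Let $y$ be large and negative. Then $b\le-t/2$, so the integrand is at most $1/(2t)$. The first term on the right is thus at least $-|y|/t=-|y|e^{y-\beta}\ge-C$.

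Let $y$ be large and positive. Then $t\le1/2$, and $b$ is bounded away from $0$ and $\infty$. The integrand is at least $-1/(4b)$, and it is negative only if $v_1\neq0$ and $0<w/v_1<1/b$. At such points,
\[
(w/v_1)'=1-\xi w/v_1\ge\min\{1,(1-t)/b\}\ge1/C .
\]
Since $w$ is monotone, these points form an interval of bounded length. The first claim follows.

At $\vartheta_0$ and $x=q(T)$, the variable $y=-\log T$ has density $te^{-t}$, whose logarithmic derivative in $y$ is $t-1$. If $\gamma>-1/2$ or $w$ is constant, integration by parts gives $\E[(1-t)\int_0^yw^2]=\E w(y)^2$. Hence
\begin{equation}\label{info}
\E[-D^2\ell]=\E\Big[t\Big(v_3+\int_0^yw\Big)^2+w(y)^2\Big]>0 .
\end{equation}
Otherwise $\gamma\le-1/2$ and $w(y)\sim c'e^{|\gamma|y}$ as $y\to\infty$, with $c'\ne0$. Then $-D^2\ell\sim c'^2(1/|\gamma|-1)e^{2|\gamma|y}$, and the expectation is $+\infty$.
\end{proof}

\begin{lemma}\label{lem:uniq}
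Let $-1<\gamma<\bar\gamma$. There is an $\eta>0$ with the following property. If $P$ is a finitely supported probability measure within L\'evy distance $\eta$ of $G_\gamma$, and $\theta$ is a stationary point of $P\ell_\theta$ with $|\theta-\theta_0|<\eta$, then $\theta$ is the unique maximizer of $P\ell_\theta$ on $\Theta$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $P_n\to G_\gamma$, stationary points $\theta_n\to\theta_0$, and $\theta_n'\in\Theta\setminus\{\theta_n\}$ with $P_n\ell_{\theta_n'}\ge P_n\ell_{\theta_n}$. Choose $Y_n\sim P_n$ with $Y_n\to Y=q(T)$ almost surely.

\emph{Step 1: $P_n\ell_{\theta_n}\to\E\ell_{\theta_0}(Y)$.} For $v=(\xi,s,-\beta)$ we have $w\equiv1$, so $D\ell=(t-1)\log t-1$. Thus $t_n=t_{\theta_n}(Y_n)$ satisfies
\[
\E(t_n-1)\log t_n=1=\E(T-1)\log T .
\]
Since $t_n\to T$ and $(t-1)\log t\ge0$, Scheff\'e's lemma shows that $(t_n-1)\log t_n$ is uniformly integrable. The same is then true of $t_n+|\log t_n|$ and of $\ell_{\theta_n}(Y_n)$.

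\emph{Step 2: $\theta_n'\to\theta_0$.} Put $z=(x-\mu)/\sigma$ and $t=t_\theta(x)$. If $t\ge1$, then $|z|\le t$. If $t<1$, then $0<z\le2$ for $\xi\le-1/2$, and $0<z\le4t^{-\xi_+-1/4}$ for all $\xi$. Hence, for some $\epsilon>0$ and all $\theta\in\Theta$,
\[
\ell_\theta(x)\le C-\log\sigma-(1+\epsilon)\log(1+|x-\mu|/\sigma).
\]
By Step 1, $\sigma_n'$ is bounded above. Choose $\delta>0$ such that $\sup_\mu P_n[\mu-\delta,\mu+\delta]\le\epsilon/(2+2\epsilon)$ for large $n$. Then $P_n\ell_\theta\le C-\log\sigma-(1+\epsilon/2)\log(1+\delta/\sigma)$, so $\sigma_n'$ is bounded away from zero. Tightness now shows that $\mu_n'$ is bounded.

Let $\theta'$ be a limit point, with shape in $[-1,\bar\gamma]$. Along the corresponding subsequence, $\ell_{\theta_n'}(Y_n)$ is bounded above and tends to $\ell_{\theta'}(Y)$ almost surely. Fatou's lemma gives $\E\ell_{\theta'}(Y)\ge\E\ell_{\theta_0}(Y)$. By the Kullback--Leibler inequality, $\theta'=\theta_0$.

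\emph{Step 3.} In the coordinates $\vartheta$, the support condition holds along the segment from $\vartheta_n$ to $\vartheta_n'$. Let $v_n$ be its unit direction. Taylor's formula gives a point $\tilde\vartheta_n\to\vartheta_0$ with $\E[-D_{v_n}^2\ell_{\tilde\vartheta_n}(Y_n)]\le0$. Take a subsequence with $v_n\to v$. By Lemma~\ref{lem:semi}, Fatou's lemma applies and shows that the lower limit is positive. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:G}}

Put $y=N(t)/k$, $y_t=\E y$ and $g(y)=(1-y/m)^m$. By \eqref{count},
\[
\G_n(t)=\sqrt k\,(e^{-t}-\Pi),\qquad\Pi=\prod_{l=0}^{m-1}\Big(1-\frac{N(t)}{n-l}\Big)_+ .
\]
Each factor is at most $1-y/m$, and the differences sum to at most $N(t)m^2/n^2=y/k$. Thus
\[
0\le g(y)-\Pi\le(1-y/m)^{m-1}y/k\le e^{-y/2}y/k .
\]
Next, $g(y_t)=e^{-t}$, $g'(y_t)=-e^{-t(1-1/m)}$, and $0\le g''(z)\le e^{-z/2}$ on $[0,m]$. On the event $\Omega_n$ of Lemma~\ref{lem:W}, $\min(y,y_t)\ge\bar t/8$ for $t\ge1$. Taylor's formula therefore gives, on $\Omega_n$ and for all $t$,
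\[
|\G_n(t)-e^{-t(1-1/m)}W_n(t)|\le Ck^{-1/2}e^{-\bar t/16}\{W_n(t)^2+y\}.
\]
Taking expectations proves \eqref{lin}. We also obtain
\begin{equation}\label{Gbound}
\E[|\G_n(t)|\,\I_{\Omega_n}]\le C\,\bar t^{\,1/2}e^{-\bar t/32}.
\end{equation}

We turn to the central limit theorem. The $L^2$ norm of $\int\varphi W_n$ is at most $C\int|\varphi|\sqrt t\,dt$, and $|R(s,t)|\le C\sqrt{st}$. So we may assume that $\varphi$ is supported in some $[1/K,K]$. Then
\[
\int\varphi W_n=k^{-1/2}\sum_{i=1}^nY_i,\qquad Y_i=\int\varphi(t)(\I\{U_i<u_t\}-u_t)\,dt,
\]
with bounded $Y_i$. We have $m|\Cov(Y_0,Y_j)|\le C\kappa_j$, and $m\Cov(Y_0,Y_j)\to\iint\varphi(s)\varphi(t)\Lambda_j(s,t)\,ds\,dt$, where $\Lambda_0(s,t)=s\wedge t$. Hence a sum of any $b$ of the $Y_i$ has variance at most $Cb/m$. If $b\to\infty$ and the indices are consecutive, then $m/b$ times this variance tends to $\iint\varphi\varphi R$.

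Put $M=\max(m,\sqrt k)$, so that $n\le M^3$ and $M=o(n)$. Since $\amix(j)=o(j^{-2})$, we can let $\epsilon_n\to0$ so slowly that $b=\lfloor\epsilon_nM\rfloor$ and $l=\lfloor\epsilon_n^2M\rfloor$ satisfy $l\to\infty$ and $(n/b)\amix(l)\to0$. Split the sample into alternating blocks of lengths $b$ and $l$. The short blocks and the remainder contain $o(n)$ indices and are negligible in $L^2$. By the inequality of \citet{VR59}, replacing the long blocks by independent copies changes the characteristic function by at most $16(n/b)\amix(l)\to0$.

It remains to check Lindeberg's condition $(m/b)\E[S^2\I\{|S|>\epsilon\sqrt k\}]\to0$ for $S=Y_1+\dots+Y_b$. If $m<\sqrt k$, then $|S|\le Cb=o(\sqrt k)$. Otherwise $b=o(m)$. Let $N'$ count the $i\le b$ with $U_i<K/m$. On $\{|S|>\epsilon\sqrt k\}$ we have $|S|\le CN'$ and $N'\ge4j_n+2$, for some integers $j_n\to\infty$. On this event, $N'^2$ is at most twice the number of ordered pairs of counted indices at distance more than $j_n$. The Lindeberg term is thus at most $C(\sum_{j>j_n}\kappa_j+b/m)\to0$. \qed

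\medskip
We shall use the following consequence.

\begin{lemma}\label{lem:sum}
Assume Condition~\ref{c:dep}, $\log k=O(\log m)$ and $k\log k\le r_0\le\lceil k\log^2k\rceil$.
\begin{enumerate}
\item[(a)] If $f$ is continuously differentiable on $(0,\infty)$ and $|tf'(t)|\le C(t^{-\nu}+t^C)$ with $0<\nu<1/2$, then $\sqrt k\{\sum_{i\le r_0}p_if(T_i)-\E f(T)\}\td\N(0,\Sigma(f))$.
\item[(b)] The measure $\sum_{i\le r_0}p_i\delta_{T_i}$ converges weakly in probability to the law of $T$. For all $0<\nu<1$ and $C>0$, $\sum_{i\le r_0}p_i(T_i^{-\nu}+T_i^C)=O_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{parts}
\sqrt k\Big\{\sum_{i=1}^np_if(\bar T_i)-\E f(\bar T)\Big\}=-\int_0^mf'(t)\G_n(t)\,dt .
\end{equation}
By Proposition~\ref{prop:G} this equals $-\int_0^\infty f'(t)e^{-t}W_n(t)\,dt+o_p(1)$, which has the stated limit. Next, $\E f(\bar T)-\E f(T)=O(m^Ce^{-m})=o(k^{-1/2})$. By Lemma~\ref{lem:W}, whp $\bar T_i=T_i$ for $i\le r_0$, and $1\le\bar T_i\le8i/k$ for $i>r_0$. By \eqref{weights}, the terms with $i>r_0$ sum to $O_p(k^{-3/4}\log^Ck)$. This proves (a), and with it the weak convergence and the bound on positive moments. Finally, $p_i\le1/k$ gives $\E\sum_ip_iT_i^{-\nu}\I\{T_i\le1\}\le\int_0^1t^{-\nu}dt$.
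\end{proof}

By (b) and uniform integrability, a weighted average converges to the corresponding expectation if its terms converge uniformly for $T_i$ in compact subsets of $(0,\infty)$ and are bounded by $C(T_i^{-\nu}+T_i^C)$ with $\nu<1$. We use this fact repeatedly.

\subsection{Proof of Theorem \ref{thm:F}}

Transform the data by $x\mapsto y=\gamma^{-1}\log\{(x\vee c)/V(m)\}$. Let $\mathbb P_n$ and $P^{(m)}$ be the images of $\sum_ip_i\delta_{X_{n-i+1:n}}$ and of $F^m$. Up to a term free of parameters, \eqref{LF} equals $\mathbb P_ng_\zeta$, where
\[
(\xi,\ \log\{\sigma/V(m)\})=\gamma\,(1/\zeta_1,\ \zeta_2/\zeta_1).
\]
The measure $P^{(m)}$ is the law of $Y_m=\gamma^{-1}\log\{(V(m/T)\vee c)/V(m)\}$, and $Y_m\to-\log T$. Potter's bounds give $|Y_m|\le C(1+|\log T|)$ for $T\le m/t_0$. For larger $T$ this holds because $|Y_m|\le C\log m$. Also $Y_m\ge0$ for $T\le1$. So dominated convergence and Lemma~\ref{lem:gum} show that $P^{(m)}g_\zeta$ has a unique maximizer $\zeta_m\to\zeta_0$, and that $P^{(m)}\dot g_{\zeta_m}=0$.

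Put $y_m=\gamma^{-1}\log\{c/V(m)\}$ and $t_m(y)=-m\log F(V(m)e^{\gamma y})$, so that $t_m(y)\to e^{-y}$. For locally Lipschitz $f$ with $|f'(y)|\le C(1+e^{-3y})$,
\begin{equation}\label{Fparts}
\sqrt k\,(\mathbb P_n-P^{(m)})f=\int_{y_m}^\infty f'(y)\,\G_n(t_m(y))\,dy .
\end{equation}
Potter's bounds give $t_m(y)\le Ce^{-y/2}$ for $y\ge0$. For $y_m\le y\le0$ they give
\[
t_m(y)\wedge m\ge m\{1-F(V(m)e^{\gamma y})\}\ge e^{-y/2}/C .
\]
Hence, by \eqref{Gbound}, $\E[|\G_n(t_m(y))|\I_{\Omega_n}]$ is at most $Ce^{-y/4}$ in the first range and at most $C\exp(-e^{-y/2}/C)$ in the second. So \eqref{Fparts} is $O_p(1)$, and Lemma~\ref{lem:gum} applies to $\mathbb P_n$.

For fixed $y$ and $t=e^{-y}$, \eqref{lin} and Lemma~\ref{lem:W}(a) give $\E[|\G_n(t_m(y))-e^{-t}W_n(t)|\I_{\Omega_n}]\to0$. Take $f=\dot g_{\zeta_m}$ in \eqref{Fparts}. Dominated convergence, Lemma~\ref{lem:gum} and \eqref{phi} yield
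\[
\sqrt k\,(\hat\gamma_F-\gamma_m^*,\ \hat\sigma_F/\sigma_m^*-1)^\top=-\gamma\int_0^\infty\phi'(t)e^{-t}W_n(t)\,dt+o_p(1).
\]
Part (i) now follows from Proposition~\ref{prop:G}.

For (ii), apply \eqref{drees1} to $\log\{t^{-\gamma}V(t)\}$. On $\{T\le m/t_0\}$, the variable $\gamma(Y_m+\log T)/A_0(m)$ is bounded by $C(T^{-1/2}+T^C)$ and tends to $(T^{-\rho}-1)/\rho$. The event $\{T>m/t_0\}$ contributes $O(m^Ce^{-m/t_0})=o(A_0(m))$ to $\E\phi(e^{-Y_m})$. Since $\E\phi(T)=0$, the mean value theorem and dominated convergence give $\gamma\E\phi(e^{-Y_m})=A_0(m)\{B_0+o(1)\}$. By Lemma~\ref{lem:gum} and \eqref{phi}, the vector $(\gamma_m^*-\gamma,\sigma_m^*/V(m)-1)^\top$ has the same expansion. \qed

\subsection{Proof of Theorems \ref{thm:GEV} and \ref{thm:cut}: $\gamma>-1/2$}\label{sec:reg}

\emph{Step 1: reductions, valid for all $\gamma$.} By equivariance we replace the data by $x_i=\{V(m/T_i)-b_m\}/a_m$, so that $Z_n=\sqrt k(\hat\theta-\theta_0)$. Rescaling $p_1,\dots,p_r$ to sum to one multiplies them by $1+O(1/k)$. This affects neither the maximizers nor the estimates below, and we do it whenever a probability measure is needed.

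Put $r_0=\min(r,\lceil k\log^2k\rceil)$. By Lemma~\ref{lem:sum}, $\sum_{i\le r}p_i\delta_{x_i}$ converges weakly in probability to $G_\gamma$. By Lemma~\ref{lem:uniq}, for $\gamma>-1$ it therefore suffices to find a stationary point of $L_n$ with the stated limit law. Lemma~\ref{lem:W}(b) gives $T_{r_0}\tp\infty$, $T_{r_0}=o_p(m)$, and
\begin{equation}\label{small}
\max_{i\le r_0}|\log T_i|=O_p(\log k),\qquad\max_{i\le r_0}k^{-1/2}(T_i^{-\nu}+T_i^C)\tp0\quad(0<\nu<1/2).
\end{equation}
In particular, $x_i<0$ for all $i\ge r_0$ whp.

For $\gamma\le0$, put $\Upsilon(x)=|x|$ if $\gamma=0$ and $\Upsilon(x)=\log(1+|x|)$ if $\gamma<0$. For a small $\epsilon>0$ and $r_0<i\le\epsilon n$, \eqref{drees1} and Lemma~\ref{lem:W}(c) give $|x_i|\le C(i/k)^{|\gamma|+1/2}$ whp. For $\epsilon n<i\le r$ we have $\Upsilon(x_i)\le\Upsilon(x_r)=o_p(m)$ and $i/k\ge\epsilon m$. So $\Upsilon(x_i)=o_p(i/k)$ uniformly in $r_0<i\le r$. By \eqref{weights}, for every fixed $C$,
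\begin{equation}\label{far}
\sum_{r_0<i\le r}p_ie^{C\Upsilon(x_i)}=o_p(1/k).
\end{equation}

\emph{Step 2: the highest $r_0$ observations.} Let $\gamma>-1/2$, fix $\nu\in(\max(-\gamma,0),1/2)$ and $K>0$, and put $y_i=-\log T_i$. The inverse of $y_\vartheta$ is $Q_\vartheta(y)=s\int_0^ye^{\xi z}dz$. Lemma~\ref{lem:so}(a) states that
\[
x_i=Q_{\vartheta_0}(y_i)+A(m)e^{\gamma y_i}\eta_m(T_i).
\]
For $|\vartheta-\vartheta_0|\le K/\sqrt k$, $i\le r_0$ and $|y-y_i|\le1$, whp
\[
|Q_\vartheta(y)-Q_{\vartheta_0}(y)|\le Ck^{-1/2}(1+y^2)\max(1,e^{\gamma y})\le Ck^{-1/2}e^{\gamma y_i}(T_i^{-\nu}+T_i^C).
\]
Since $Q_{\vartheta_0}'(y)=e^{\gamma y}$, it follows from \eqref{small} that whp these $x_i$ lie in the support of all these $\vartheta$. Moreover, uniformly in $i$ and $\vartheta$,
\begin{equation}\label{ys}
y_\vartheta(x_i)=y_i+o_p(1),\qquad y_{\vartheta_0}(x_i)=y_i+A(m)\eta_m(T_i)\{1+o_p(1)\}.
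\end{equation}

For $|v|=1$ and $|z|\le\sqrt k$ we have $|w(z)|\le C(1+|z|)\max(1,e^{-\gamma z})$. So \eqref{D2} gives $|D^2\ell_\vartheta(x_i)|\le C(T_i^{-2\nu}+T_i^C)$. Let $L_n^0$ be the part of $L_n$ with $i\le r_0$. By Lemma~\ref{lem:sum}(b), its Hessian converges to the expected Hessian at $\vartheta_0$, uniformly on $|\vartheta-\vartheta_0|\le K/\sqrt k$.

By \eqref{D1}, $\E\psi(T)=0$ and $|t\psi'(t)|\le C(t^{-\nu}+t^C)$. The mean value theorem, \eqref{ys} and Lemma~\ref{lem:sum} then give
\[
\Delta_n:=\sqrt k\sum_{i\le r_0}p_i\dot\ell_{\theta_0}(x_i)=\sqrt k\sum_{i\le r_0}p_i\psi(T_i)+\lambda B+o_p(1)\td\N(\lambda B,\Sigma(\psi)).
\]
Returning to the coordinates $\theta$, we obtain, uniformly for bounded $h$,
\begin{equation}\label{lan}
k\{L_n^0(\theta_0+h/\sqrt k)-L_n^0(\theta_0)\}=\Lambda(h)+o_p(1),\qquad\Lambda(h)=h^\top\Delta_n-\tfrac12h^\top Ih .
\end{equation}

\emph{Step 3: the remaining observations.} Near $\theta_0$, the point $x_r<0$ lies in the support if and only if
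\begin{equation}\label{support}
\sqrt k\,(\xi/s-\gamma)<D_n .
\end{equation}
At $\theta=\theta_0+h/\sqrt k$ with $h$ bounded, the left side is $\e^\top h+O(k^{-1/2})$. This proves Theorem~\ref{thm:cut}(iii). If $r=r_0$, as in Theorem~\ref{thm:GEV}, then Step 2 shows that \eqref{support} holds whp for all bounded $h$, so $D_n\tp\infty$. If $\gamma<0$, then $D_n\ge|\gamma|\sqrt k$ whp. It remains to treat $D_n\tp d\in(-\infty,\infty]$ for $\gamma>-1/2$.

Since $\ell_\theta\le C$ near $\theta_0$, \eqref{weights} gives $k(L_n-L_n^0)\le o(1)$. For the lower bound, let $h$ be bounded with $\e^\top h\le d'$, for a fixed finite $d'<d$. Then, for some $\epsilon>0$, whp $1/|x_r|\ge\xi/s+\epsilon/\sqrt k$. For $x\in[x_r,0]$ it follows that
\[
s+\xi x\ge\frac{s\epsilon}{\epsilon+\sqrt k(\xi/s)_+}.
\]
If $\gamma>0$, this is at least $1/(C\sqrt k)$. Then $|\ell_\theta(x)|\le k^C$, while the terms with $r_0<i\le r$ have total weight at most $e^{-\log^2k}$. If $\gamma\le0$, it is at least $1/C$. Then $|\ell_\theta(x)|\le Ce^{C\Upsilon(x)}$, and \eqref{far} applies. In both cases $k(L_n-L_n^0)=o_p(1)$ uniformly in such $h$.

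\emph{Step 4: the maximizer.} Let $h_n^*=O_p(1)$ maximize $\Lambda$ on the half-space $\{\e^\top h\le d\}$. On this half-space, $\Lambda(h)\le\Lambda(h_n^*)-\frac12(h-h_n^*)^\top I(h-h_n^*)$. Fix $\epsilon>0$, restrict to an event of probability close to one on which $\Delta_n$ is bounded, and take $\epsilon'$ much smaller than $\epsilon^2$. Consider $k\{L_n(\theta_0+h/\sqrt k)-L_n^0(\theta_0)\}$.

On the sphere $|h-h_n^*|=\epsilon$, this function is whp $-\infty$ where $\e^\top h>d+\epsilon'$. Elsewhere on the sphere it is at most $\Lambda(h_n^*)-\epsilon^2/C+C\epsilon'+o_p(1)$. At $h=h_n^*-\epsilon'\e$ it is at least $\Lambda(h_n^*)-C\epsilon'-o_p(1)$. Being upper semicontinuous, it has a finite local maximum inside the ball, and this is a stationary point. By Step 1, $Z_n=h_n^*+o_p(1)$. Finally,
\[
h_n^*=I^{-1}\Delta_n-(\e^\top I^{-1}\Delta_n-d)_+\frac{I^{-1}\e}{\e^\top I^{-1}\e},
\]
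and the continuous mapping theorem finishes the proof. \qed

\subsection{Proof of Theorems \ref{thm:GEV} and \ref{thm:cut}: $\gamma\le-1/2$}

Put $\alpha=-1/\gamma\in(0,2]$ and $z_i=(x^*-X_{n-i+1:n})/\varsigma_m>0$. By Lemma~\ref{lem:so}(b) and \eqref{small}, uniformly in $i\le r_0$,
\begin{equation}\label{z}
\log z_i=\alpha^{-1}\log T_i+A(m)\tilde\eta_m(T_i)\{1+o_p(1)\}=\alpha^{-1}\log T_i+o_p(1).
\end{equation}
For $i>r_0$ we have $1\le z_i\le C(1+|x_i|)$, so these terms are negligible by \eqref{far}. Hence Lemma~\ref{lem:sum}(b) holds with $z_i^\alpha$, $i\le r$, in place of $T_i$, $i\le r_0$. For $f$ as in Lemma~\ref{lem:sum}(a), the mean value theorem gives
\begin{equation}\label{clt}
\sqrt k\Big\{\sum_{i\le r}p_if(z_i^\alpha)-\E f(T)\Big\}\td\N\big(\lambda\alpha\E[Tf'(T)\tilde\eta(T)],\ \Sigma(f)\big).
\end{equation}
Unless stated otherwise, sums below run over $i\le r$.

\emph{Step 1: fixed endpoint.} Fix the right endpoint at $x^*+\varsigma_m\delta$, with $\delta>-z_1$. Up to a constant, the log-likelihood is
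\begin{equation}\label{weib}
\sum p_i\{g_\zeta(-\alpha\log(z_i+\delta))-\log(z_i+\delta)\},
\end{equation}
where $\xi=\gamma/\zeta_1$, $\sigma=|\xi|\varsigma$, $\mu=x^*+\varsigma_m\delta-\varsigma$ and $\varsigma=\varsigma_me^{\gamma\zeta_2/\zeta_1}$. Whp the $z_i$ are not all equal. Then \eqref{weib} has a unique maximizer $\hat\zeta(\delta)$ for each $\delta$ \citep[Lemma 2.1]{BS18a}, which is smooth in $\delta$ by the implicit function theorem.

Call a random sequence $\delta>-z_1$ \emph{negligible} if $\delta=o_p(k^{-1/2})$ and
\[
\sum p_i(1+z_i)^C|\log(1+\delta/z_i)|=o_p(k^{-1/2})\quad\text{for every }C .
\]
For such $\delta$, Lemma~\ref{lem:gum} and \eqref{phi} give
\[
\sqrt k\,(\hat\gamma-\gamma,\ \hat\varsigma/\varsigma_m-1)^\top=\gamma\sqrt k\sum p_i\phi(z_i^\alpha)+o_p(1).
\]
By \eqref{clt}, this converges in law to $(S_1,S_2)^\top$. Moreover,
\[
\frac{\hat\mu-b_m}{a_m}=\frac{\varsigma_m}{a_m}\Big(\delta+1-\frac{\hat\varsigma}{\varsigma_m}\Big),\qquad
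\frac{\hat\sigma}{a_m}=\frac{\hat\gamma}\gamma\cdot\frac{\hat\varsigma}{\varsigma_m}\cdot\frac{|\gamma|\varsigma_m}{a_m}.
\]
With Lemma~\ref{lem:so}(b), every negligible $\delta$ thus leads to the limit in Theorem~\ref{thm:GEV}(ii).

\emph{Step 2: proof of Theorem~\ref{thm:GEV}(iii).} Here $\delta=z_{j+1}-2z_1$ with $j=\lceil\log k\rceil$. By Lemma~\ref{lem:W}(b) and \eqref{z}, $\delta>0$ whp and $\delta=O_p((j/k)^{|\gamma|})$. Take $\nu=\min\{1,3/(4|\gamma|)\}$, so that $1/2<\nu|\gamma|<1$. Since $\log(1+\delta/z)\le(\delta/z)^\nu/\nu$, the sum in the definition of negligibility is $O_p(\delta^\nu)=o_p(k^{-1/2})$. So $\delta$ is negligible.

\emph{Step 3: the score for the endpoint.} From now on $1<\alpha\le2$. Put $J(\delta)=\sum p_i/(z_i+\delta)$ for $\delta>-z_1$, and $J(\delta)=\infty$ otherwise. Then $J(0)\tp J_0:=\Gamma(1+\gamma)$. We claim that, for every $\epsilon>0$,
\begin{equation}\label{J}
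\sqrt k\,\{J(\epsilon/\sqrt k)-J_0\}\tp-\infty,\qquad\sqrt k\,\{J(-\epsilon/\sqrt k)-J_0\}\tp+\infty .
\end{equation}
Put $\delta=\epsilon/\sqrt k$, $f_0(z)=1/(z+\delta)$ and $f_1(z)=f_0(z)+2\delta/(z+\delta)^2$. Then $J(\delta)=\sum p_if_0(z_i)$, and convexity gives $J(-\delta)\ge\sum p_if_1(z_i)$. Let $f$ be $f_0$ or $f_1$, so that $|f'(z)|\le5/(z+\delta)^2$.

Since $|zf'(z)|\le5/z$ and $1/\alpha<1$, \eqref{z} and Lemma~\ref{lem:sum}(b) allow us to replace $z_i$ by $T_i^{1/\alpha}$ for $i\le r_0$, at a cost of $O_p(k^{-1/2})$. The terms with $i>r_0$ are $O_p(1/k)$. Apply \eqref{parts} to $f(t^{1/\alpha})$, using \eqref{Gbound} for $t>1$ and \eqref{lin} for $t\le1$. As $\int_0^1z^{\alpha-2}dz<\infty$, we get
\[
\sqrt k\Big\{\sum p_if(z_i)-\E f(T^{1/\alpha})\Big\}=-\int_0^1f'(z)e^{-z^\alpha(1-1/m)}W_n(z^\alpha)\,dz+O_p(1).
\]
By Lemma~\ref{lem:W}(a), the second moment of the integral is at most
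\begin{equation}\label{var}
C\iint_{0<z<z'<1}\frac{(zz')^{\alpha/2}\,\omega((z/z')^\alpha)}{(z+\delta)^2(z'+\delta)^2}\,dz\,dz' .
\end{equation}

Suppose that $\alpha<2$. Then \eqref{var} is $O(\delta^{\alpha-2})$, so the integral is $O_p(\delta^{\alpha/2-1})$. On the other hand,
\[
\sqrt k\,\{J_0-\E f_0(T^{1/\alpha})\}=\epsilon\E\frac1{T^{1/\alpha}(T^{1/\alpha}+\delta)}\ge\frac{\epsilon\P(T\le\delta^\alpha)}{2\delta^2}\ge\frac{\epsilon\,\delta^{\alpha-2}}C,
\]
which is of larger order. This gives the first half of \eqref{J}. The second half holds because $z_1=O_p(k^{-1/\alpha})=o_p(\delta)$, so that $J(-\delta)=\infty$ whp.

Suppose that $\alpha=2$. Splitting the domain at $z=\epsilon'z'$ bounds \eqref{var} by
\[
C\omega(\epsilon'^2)\log^2(1/\delta)+C\log(1/\epsilon')\log(1/\delta).
\]
Since $\epsilon'$ is arbitrary, the integral is $o_p(\log(1/\delta))$. The density of $T^{1/2}$ is $2ze^{-z^2}$, so
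\[
\sqrt k\,\{\E f_0(T^{1/2})-J_0\}\sim-2\epsilon\log(1/\delta),\qquad\sqrt k\,\{\E f_1(T^{1/2})-J_0\}\sim2\epsilon\log(1/\delta).
\]
This proves \eqref{J} in all cases.

\emph{Step 4: a stationary point.} Let $\epsilon_n\to0$ so slowly that \eqref{J} remains true with $\epsilon=\epsilon_n$, and put $\delta_+=\epsilon_n/\sqrt k$. Let $\delta_-$ be the smallest $\delta\ge-\delta_+$ with $J(\delta)\le J_0+1$. Whp $-z_1<\delta_-\le0$ and $J(\delta_-)=\min\{J(-\delta_+),J_0+1\}$. Hence
\begin{equation}\label{signs}
\sqrt k\,\{J(\delta_\pm)-J_0\}\tp\mp\infty .
\end{equation}
Every random $\delta\in[\delta_-,\delta_+]$ is negligible. Indeed, $|\log(1+\delta/z_i)|\le|\delta|/(z_i+\delta_-)$, so the sum in the definition is at most $C|\delta|\{J(\delta_-)+\sum p_i(1+z_i)^C\}=O_p(|\delta|)$.

Put $\hat\alpha=\alpha\hat\zeta_1(\delta)$. The derivative of \eqref{weib} in $\delta$, evaluated at $\hat\zeta(\delta)$, is the continuous function
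\[
S(\delta)=(\hat\alpha-1)J(\delta)-\hat\alpha\,e^{\hat\zeta_2(\delta)}\sum p_i(z_i+\delta)^{\hat\alpha-1}.
\]
Take $\delta=\delta_\pm$. Step 1 gives $\hat\zeta(\delta)=\zeta_0+O_p(k^{-1/2})$. Since $\alpha>1$, the derivatives of $z^{\hat\alpha-1}$ with respect to $\log z$ and $\hat\alpha$ are bounded by $C(1+z)^C$. By negligibility and \eqref{clt}, the last sum is therefore $\Gamma(2+\gamma)+O_p(k^{-1/2})$. As $\alpha\Gamma(2+\gamma)=(\alpha-1)J_0$,
\[
S(\delta_\pm)=(\alpha-1)\{J(\delta_\pm)-J_0\}+O_p(k^{-1/2}).
\]
By \eqref{signs}, $S(\delta_-)>0>S(\delta_+)$ whp. Let $\hat\delta$ be the smallest zero of $S$ in $[\delta_-,\delta_+]$. Then $(\hat\zeta(\hat\delta),\hat\delta)$ is a stationary point of $L_n$, and $\hat\delta$ is negligible. Step 1 gives its limit law, and Lemma~\ref{lem:uniq} shows that whp it is the unique maximizer. \qed

\appendix
\section{The covariance matrices for i.i.d.\ data}

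If all $\Lambda_j$ vanish, then $R(s,t)=s\wedge t$, and Fubini's theorem gives
\[
\Sigma(f)=\int_0^\infty\chi_f(t)\chi_f(t)^\top e^{-2t}\,dt,\qquad\chi_f(t)=-e^t\int_t^\infty f'(s)e^{-s}\,ds .
\]
For the Fr\'echet fit, $\chi_{\phi_1}(t)=-(6/\pi^2)(\log t+\tau)$ and $\chi_{\phi_2}=(1-\tau)\chi_{\phi_1}+1$. Since $\log T+\tau$ has mean zero and variance $\pi^2/6$,
\[
\Sigma(\phi)_{11}=\frac{18}{\pi^4}\E(\log T+\tau-\log2)^2=\frac3{\pi^2}+\frac{18\log^22}{\pi^4}.
\]
The first component of $B_0$ is $\frac6{\pi^2\rho}\{\Gamma(1-\rho)-\tau\Gamma(2-\rho)-\Gamma'(2-\rho)\}$, which equals $1$ at $\rho=0$.

For the GEV fit, let $\chi(t)$ be the gradient of $\ell_\theta+t_\theta$ at $\theta_0$ and $x=q(t)$:
\[
\chi(t)=\Big(-\frac{\log t}\gamma-\frac{(1+\gamma)(1-t^\gamma)}{\gamma^2},\ \ (1+\gamma)t^\gamma,\ \ \frac{(1+\gamma)(1-t^\gamma)}\gamma-1\Big)^\top .
\]
In the notation of \eqref{D1}, its component in direction $v$ is $v_3+\int_0^yw-w(y)$. It follows that $\psi'=\chi'-\chi$, so $\chi_\psi=\chi$. One integration by parts in \eqref{info} gives $I=\E\chi(T)\chi(T)^\top$, an instance of the identity of \citet{EJ90}. Therefore
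\[
I=\int_0^\infty\chi\chi^\top e^{-t}\,dt,\qquad\Sigma(\psi)=\int_0^\infty\chi\chi^\top e^{-2t}\,dt .
\]
The components of $\chi$ are linearly independent, so $I^{-1}-I^{-1}\Sigma(\psi)I^{-1}$ is positive definite for every $\gamma>-1/2$.

At $\gamma=0$ we have $\chi=(\frac12\log^2t+\log t,\ 1,\ -1-\log t)^\top$. Let $P_2$ be the monic quadratic polynomial that is orthogonal to $1$ and $Y$, where $Y\sim G_0$. Then $\E P_2(Y)^2\approx8.392$ and $\E P_2(Y+\log2)^2\approx11.837$. The asymptotic variance of $\hat\gamma$ is thus $4/8.392\approx0.477$ for disjoint blocks and $2\cdot11.837/8.392^2\approx0.336$ for ABM.

\begin{thebibliography}{99}
\small
\bibitem[Athreya and Pantula(1986)]{AP86} Athreya, K.B. and Pantula, S.G. (1986). A note on strong mixing of ARMA processes. \emph{Statist. Probab. Lett.} 4, 187--190.
\bibitem[Basrak et al.(2002)]{BDM02} Basrak, B., Davis, R.A. and Mikosch, T. (2002). Regular variation of GARCH processes. \emph{Stochastic Process. Appl.} 99, 95--115.
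\bibitem[B\"ucher and Segers(2018a)]{BS18a} B\"ucher, A. and Segers, J. (2018a). Maximum likelihood estimation for the Fr\'echet distribution based on block maxima extracted from a time series. \emph{Bernoulli} 24, 1427--1462.
\bibitem[B\"ucher and Segers(2018b)]{BS18b} B\"ucher, A. and Segers, J. (2018b). Inference for heavy tailed stationary time series based on sliding blocks. \emph{Electron. J. Stat.} 12, 1098--1125.
\bibitem[B\"ucher and Zanger(2023)]{BZ23} B\"ucher, A. and Zanger, L. (2023). On the disjoint and sliding block maxima method for piecewise stationary time series. \emph{Ann. Statist.} 51, 573--598.
\bibitem[Chernoff(1954)]{C54} Chernoff, H. (1954). On the distribution of the likelihood ratio. \emph{Ann. Math. Statist.} 25, 573--578.
\bibitem[Coles(2001)]{C01} Coles, S. (2001). \emph{An Introduction to Statistical Modeling of Extreme Values}. Springer.
\bibitem[Davis and Resnick(1985)]{DR85} Davis, R. and Resnick, S. (1985). Limit theory for moving averages of random variables with regularly varying tail probabilities. \emph{Ann. Probab.} 13, 179--195.
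\bibitem[de Haan and Ferreira(2006)]{HF06} de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
\bibitem[Dombry(2015)]{D15} Dombry, C. (2015). Existence and consistency of the maximum likelihood estimators for the extreme value index within the block maxima framework. \emph{Bernoulli} 21, 420--436.
\bibitem[Dombry and Ferreira(2019)]{DF19} Dombry, C. and Ferreira, A. (2019). Maximum likelihood estimators based on the block maxima method. \emph{Bernoulli} 25, 1690--1723.
\bibitem[Drees(1998)]{D98} Drees, H. (1998). On smooth statistical tail functionals. \emph{Scand. J. Statist.} 25, 187--210.
\bibitem[Drees(2003)]{D03} Drees, H. (2003). Extreme quantile estimation for dependent data, with applications to finance. \emph{Bernoulli} 9, 617--657.
\bibitem[Efron and Johnstone(1990)]{EJ90} Efron, B. and Johnstone, I.M. (1990). Fisher's information in terms of the hazard rate. \emph{Ann. Statist.} 18, 38--62.
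\bibitem[Falk(1995)]{F95} Falk, M. (1995). Some best parameter estimates for distributions with finite endpoint. \emph{Statistics} 27, 115--125.
\bibitem[Oorschot et al.(2023)]{OSZ23} Oorschot, J., Segers, J. and Zhou, C. (2023). Tail inference using extreme U-statistics. \emph{Electron. J. Stat.} 17, 1113--1159.
\bibitem[Oorschot and Zhou(2020)]{OZ20} Oorschot, J. and Zhou, C. (2020). All block maxima method for estimating the extreme value index. arXiv:2010.15950.
\bibitem[Pickands(1975)]{P75} Pickands, J. (1975). Statistical inference using extreme order statistics. \emph{Ann. Statist.} 3, 119--131.
\bibitem[Segers(2001)]{S01} Segers, J. (2001). \emph{Extremes of a Random Sample: Limit Theorems and Statistical Applications}. Ph.D. thesis, KU Leuven.
\bibitem[Self and Liang(1987)]{SL87} Self, S.G. and Liang, K.-Y. (1987). Asymptotic properties of maximum likelihood estimators and likelihood ratio tests under nonstandard conditions. \emph{J. Amer. Statist. Assoc.} 82, 605--610.
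\bibitem[Smith(1985)]{S85} Smith, R.L. (1985). Maximum likelihood estimation in a class of nonregular cases. \emph{Biometrika} 72, 67--90.
\bibitem[Volkonskii and Rozanov(1959)]{VR59} Volkonskii, V.A. and Rozanov, Yu.A. (1959). Some limit theorems for random functions I. \emph{Theory Probab. Appl.} 4, 178--197.
\bibitem[Wager(2014)]{W14} Wager, S. (2014). Subsampling extremes: from block maxima to smooth tail estimation. \emph{J. Multivariate Anal.} 130, 335--353.
\bibitem[Zhang and Shaby(2022)]{ZS22} Zhang, L. and Shaby, B.A. (2022). Uniqueness and global optimality of the maximum likelihood estimator for the generalized extreme value distribution. \emph{Biometrika} 109, 853--864.
\bibitem[Zhou(2010)]{Z10} Zhou, C. (2010). The extent of the maximum likelihood estimator for the extreme value index. \emph{J. Multivariate Anal.} 101, 971--983.
\end{thebibliography}

\end{document}
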